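\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ModR}{\hbox{{\rm Mod-}}R}
\newcommand{\Add}{\mathrm{Add}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ker}{Ker}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{conj}{Conjecture}
\theoremstyle{remark}
\newtheorem*{rema}{Remark}

\begin{document}
\title[Enochs' conjecture for small precovering classes]{A short proof of Enochs' conjecture for small precovering classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Assuming the existence of many non-reflecting stationary sets, \v Saroch proved that a module $M$ has a perfect decomposition whenever all direct limits of modules from $\Add(M)$ have $\Add(M)$-covers. We give a short elementary proof of this theorem, in which the minimality of a single cover is combined with Cantor's inequality $\kappa<2^\kappa$. The proof needs no set-theoretic assumption. Thus Enochs' conjecture holds in ZFC for all classes of the form $\Add(M)$.
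\end{abstract}

\maketitle

\section*{Introduction}

Let $\mathcal C$ be a class of modules. A homomorphism $p:C\to L$ with $C\in\mathcal C$ is a \emph{$\mathcal C$-precover} of $L$ if every homomorphism from a member of $\mathcal C$ to $L$ factors through $p$. It is a \emph{$\mathcal C$-cover} if, in addition, it is minimal: all $h\in\End_R(C)$ with $ph=p$ are invertible. The class is \emph{(pre)covering} when every module has a $\mathcal C$-(pre)cover. For any module $M$, the direct summands of direct sums of copies of $M$ form a precovering class $\Add(M)$. These are the \emph{small precovering classes} of \cite{Sa}.

By a theorem of Enochs, closure under direct limits suffices for a precovering class to be covering \cite[Theorem~5.31]{GT}. The converse bears his name.

\begin{conj}[Enochs]
If a class of modules is covering, then it is closed under direct limits.
\end{conj}

For the projective modules, this is a part of Bass' Theorem~P \cite{Ba}. \v Saroch \cite[Theorem~2.2]{Sa} proved it for all classes $\Add(M)$, with the stronger conclusion that $M$ has a perfect decomposition, under the following hypothesis:
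\begin{enumerate}
\item[$(*)$] for arbitrarily large cardinals $\kappa$, every stationary subset of $\kappa^+$ contains a non-reflecting stationary set.
\end{enumerate}
He removed $(*)$ for direct sums of $\aleph_n$-generated modules, with $n<\omega$ fixed, and left open whether it can be removed in general. Cort\'es-Izurdiaga and Poveda \cite{CP} gave a second proof by constructing separable modules, again under a hypothesis beyond ZFC. Bazzoni and \v Saroch \cite{BS} obtained analogous results for the classes of modules filtered by a given set. Some restriction on the class is to be expected, since Zhang \cite{Zh} has recently given a counterexample to the general conjecture, assuming that there are no measurable cardinals.

In this note, we give a short proof of \v Saroch's theorem which does not use $(*)$, see Theorem~\ref{t:main}. The earlier proofs construct a large almost free module with a precover whose kernel is locally split, and then apply a splitting criterion of Bazzoni, Positselski and \v S\v tov\'\i\v cek \cite[Corollary~5.3]{BPS}. Most of the work, and the need for extra axioms, lies in that construction. We show instead that the required splitting can be read off the cover of an ordinary tree module, without knowing any precover of it explicitly. This dispenses with stationary sets, the recursive construction of a module in $\kappa^+$ steps, Eilenberg's trick, Walker's lemma and the splitting criterion.

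\section{Preliminaries}

We work in ZFC, with right modules over an associative unital ring $R$. The power set of $X$ is denoted by $\mathcal P(X)$, and a cardinal is identified with the set of all smaller ordinals. We write $N^{(T)}$ for the direct sum of copies of $N$ indexed by $T$, and view $N^{(S)}$ as a submodule of it for $S\subseteq T$. The class of all direct limits of directed systems in $\Add(M)$ is denoted by $\varinjlim\Add(M)$.

A \emph{local direct summand} of $N$ is a submodule with a decomposition $\bigoplus_{i\in I}N_i$ all of whose finite subsums are direct summands of $N$. As in \cite{Sa}, a module $M$ \emph{has a perfect decomposition} if, for all $N\in\Add(M)$, all local direct summands of $N$ are direct summands. In that case $\Add(M)$ is closed under direct limits, by a result of Angeleri H\"ugel and Saor\'\i n \cite[Theorem~1.4]{AS}. For completeness, we recall the argument in Lemma~\ref{l:limits}.

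We will use the following observation.

\begin{lem}\label{l:small}
Let $\kappa\geq|M|$ be an infinite cardinal, $C\in\Add(M)$, and $Y\subseteq C$ with $|Y|\leq\kappa$. Then some $f\in\End_R(C)$ fixes $Y$ pointwise and satisfies $|f(C)|\leq\kappa$.
\end{lem}

\begin{proof}
View $C$ as a direct summand of $M^{(I)}$, and choose $J\subseteq I$ with $|J|\leq\kappa$ and $Y\subseteq M^{(J)}$. Let $f$ be the coordinate projection $C\to M^{(J)}$ followed by a retraction of $M^{(I)}$ onto $C$.
\end{proof}

\section{The main theorem}

The minimality of covers enters only through the next lemma. Its proof is a variant of the standard argument behind \cite[Corollary~5.3]{BPS}, cf.\ \cite[Proposition~2.1]{BS}.

\begin{lem}\label{l:cover}
Let $p:C\to L$ be a $\mathcal C$-cover, and let $a,b:K\to C$ be homomorphisms with $pa=pb$. If $a$ has a left inverse, then so does $b$.
\end{lem}

\begin{proof}
Let $va=\id_K$ and put $h=\id_C+(b-a)v$. Then $ph=p$, so $h$ is invertible. Since $ha=b$, we get $vh^{-1}b=va=\id_K$.
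\end{proof}

Up to the choice of the tree, the module $L$ in the proof below is the tree module of \cite[Lemma~A.1]{Sa} and \cite[Definition~2.5]{BS}; see \cite{Tr} for a survey of such constructions. Comparing the number of nodes with the number of branches is also a known device, used for instance in \cite[Theorem~2.9]{BS}. In those arguments, one application of the construction passes from a cardinal to a larger one, and finitely many applications reach $\aleph_n$. The new point here is to combine the maps $r_t$ of Step~2 with Lemma~\ref{l:cover}, after which one application suffices for any $M$.

\begin{thm}\label{t:main}
Let $M\in\ModR$, and suppose that all modules in $\varinjlim\Add(M)$ have $\Add(M)$-covers. Then $M$ has a perfect decomposition, and consequently $\Add(M)$ is closed under direct limits.
\end{thm}

\begin{proof}
Let $K=\bigoplus_{\alpha<\lambda}N_\alpha$ be a local direct summand of $N\in\Add(M)$, where $\lambda$ is a cardinal. We prove by induction on $\lambda$ that $K$ is a direct summand of $N$. For finite $\lambda$ this holds by definition, so let $\lambda$ be infinite. For each ordinal $\gamma<\lambda$, the induction hypothesis gives an idempotent $e_\gamma\in\End_R(N)$ with image $\bigoplus_{\alpha<\gamma}N_\alpha$. We also put $e_\lambda=\id_N$.

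\smallskip
\noindent\emph{Step 1: the module $L$.}
Let $\kappa_0=|M|+|N|+\aleph_0$ and $\kappa_{\alpha+1}=2^{\kappa_\alpha}$, and take suprema at limit ordinals. Put
\[
\kappa=\sup_{\alpha<\lambda}\kappa_\alpha,\qquad T=\mathcal P(\kappa),\qquad B=\bigcup_{\alpha<\lambda}\mathcal P(\kappa_\alpha)\subseteq T.
\]
Then $|B|\leq\lambda\cdot\kappa=\kappa<|T|$. Let $\nu_s:N\to N^{(T)}$, $s\in T$, be the canonical embeddings. For $\alpha<\lambda$, let $H_\alpha$ be the submodule of $N_\alpha^{(T)}$ generated by the elements
\[
\nu_s(y)-\nu_{s\cap\kappa_\alpha}(y)\qquad(s\in T,\ y\in N_\alpha).
\]
Put $L=N^{(T)}/\bigoplus_{\alpha<\lambda}H_\alpha$, and let $\pi:N^{(T)}\to L$ be the projection.

Factoring out $H_\alpha$ identifies those copies of $N_\alpha$ whose indices have the same intersection with $\kappa_\alpha$, so $N_\alpha^{(T)}/H_\alpha\cong N_\alpha^{(\mathcal P(\kappa_\alpha))}$. For $\gamma<\lambda$, the decomposition $N=\Ker(e_\gamma)\oplus\bigoplus_{\alpha<\gamma}N_\alpha$ therefore yields
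\[
N^{(T)}\Big/\bigoplus_{\alpha<\gamma}H_\alpha\;\cong\;\Ker(e_\gamma)^{(T)}\oplus\bigoplus_{\alpha<\gamma}N_\alpha^{(\mathcal P(\kappa_\alpha))}\;\in\;\Add(M).
\]
As $L$ is the direct limit of these quotients, it has an $\Add(M)$-cover $p:C\to L$. Fix $g:N^{(T)}\to C$ with $pg=\pi$.

\smallskip
\noindent\emph{Step 2: maps from $L$ back to $N$.}
For distinct $s,t\in T$, let $\delta(s,t)$ be the least $\beta<\lambda$ with $s\cap\kappa_\beta\neq t\cap\kappa_\beta$, and let $\delta(t,t)=\lambda$. For each $t\in T$, define $r_t:L\to N$ by
\[
r_t\pi\nu_s=e_{\delta(s,t)}\qquad(s\in T).
\]
For this to be well defined, $e_{\delta(s,t)}$ and $e_{\delta(s\cap\kappa_\alpha,t)}$ have to agree on $N_\alpha$. The sets $s$ and $s\cap\kappa_\alpha$ have the same intersection with $\kappa_\beta$ for all $\beta\leq\alpha$. Hence the ordinals $\delta(s,t)$ and $\delta(s\cap\kappa_\alpha,t)$ are either equal or both greater than $\alpha$, and in the latter case both maps are the identity on $N_\alpha$. So $r_t$ exists, and
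\[
r_t\pi\nu_t=\id_N,\qquad r_t\pi\nu_s(N)\subseteq K\quad\text{for }s\neq t.\tag{$\dagger$}
\]

\smallskip
\noindent\emph{Step 3: the splitting.}
Since $|N^{(B)}|\leq\kappa$, Lemma~\ref{l:small} gives $f\in\End_R(C)$ which fixes $g(N^{(B)})$ pointwise and satisfies $|f(C)|\leq\kappa$. Then $pf(C)\subseteq\pi(N^{(S)})$ for some $S\subseteq T$ with $|S|\leq\kappa$. Pick $t\in T\setminus S$. By $(\dagger)$, the map $v=r_tpf$ takes its values in $K$, and we regard it as a homomorphism $v:C\to K$.

Define $j:K\to N^{(B)}$ by $j(y)=\nu_{t\cap\kappa_\alpha}(y)$ for $y\in N_\alpha$, and let $i:K\to N$ be the inclusion. By the definition of $L$, we have $\pi j=\pi\nu_ti$. Thus the maps $a=gj$ and $b=g\nu_ti$ satisfy $pa=pb$. Moreover $fa=a$, so for all $y\in K$,
\[
va(y)=r_tpa(y)=r_t\pi\nu_t(y)=y.
\]
By Lemma~\ref{l:cover}, the map $b=g\nu_ti$ has a left inverse. Hence so does $i$, that is, $K$ is a direct summand of $N$.

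This completes the induction. The last assertion follows by Lemma~\ref{l:limits}.
\end{proof}

Informally, each branch $t$ of the tree gives a copy of $K$ in $L$, and this copy can be lifted to $C$ in two ways. The lift $b$ extends to $N$. The lift $a$ is defined node by node, so it stays in a small part of $C$ which does not depend on $t$, and for this reason it splits for all but at most $\kappa$ branches. By minimality, the two lifts then differ by an automorphism of $C$.

\begin{rema}
It is explained at the end of \cite[Section~2]{Sa} that the method used there cannot succeed if there is a strongly compact cardinal above $|R|$. The reason is that covers serve there only to split the canonical presentations of $\kappa^+$-directed unions. This obstacle does not affect the proof above, in which $\pi$ is not required to be a precover.
\end{rema}

As a consequence, the equivalences of \cite[Corollary~2.3]{Sa} hold for all modules in ZFC. A ring is \emph{semiregular} if, modulo its Jacobson radical, it is von Neumann regular and idempotents lift.

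\begin{cor}
For every $M\in\ModR$, the following are equivalent:
\begin{enumerate}
\item $M$ has a perfect decomposition;
\item $\varinjlim\Add(M)=\Add(M)$;
\item $\Add(M)$ is covering;
\item all modules in $\varinjlim\Add(M)$ have $\Add(M)$-covers;
\item $\End_R(M^{(I)})$ is semiregular for every set $I$.
\end{enumerate}
\end{cor}

\begin{proof}
Lemma~\ref{l:limits} gives $(1)\Rightarrow(2)$, Enochs' theorem gives $(2)\Rightarrow(3)$, and $(3)\Rightarrow(4)$ is clear. Theorem~\ref{t:main} is $(4)\Rightarrow(1)$. The implications $(1)\Rightarrow(5)\Rightarrow(3)$ were already known in ZFC; see \cite[Theorem~1.1]{AS} and the first paragraph of the proof of \cite[Corollary~2.3]{Sa}.
\end{proof}

\appendix
\section{From perfect decompositions to direct limits}

The following consequence of \cite[Theorem~1.4]{AS} is quoted without proof in \cite{Sa}. We include the standard argument.

\begin{lem}\label{l:limits}
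If $M$ has a perfect decomposition, then $\Add(M)$ is closed under direct limits.
\end{lem}

\begin{proof}
A class of modules closed under direct limits of well-ordered systems is closed under all direct limits, cf.\ \cite[1.6 and~1.7]{AR}. So let $(A_\alpha,f_{\beta\alpha}\mid\alpha\leq\beta<\sigma)$ be a directed system in $\Add(M)$ indexed by an ordinal $\sigma$, and put $N=\bigoplus_{\alpha<\sigma}A_\alpha$. For $\gamma\leq\sigma$, let $K_\gamma\subseteq N$ be generated by all $x-f_{\beta\alpha}(x)$ with $\alpha\leq\beta<\gamma$ and $x\in A_\alpha$. The direct limit is $N/K_\sigma$, so it suffices to show, by induction, that each $K_\gamma$ is a direct summand of $N$.

We have $K_0=0$, and $K_{\beta+1}$ is a complement of $A_\beta$ in $\bigoplus_{\alpha\leq\beta}A_\alpha$. At limit ordinals $\gamma$, we have $K_\gamma=\bigcup_{\beta<\gamma}K_\beta$. For such $\gamma$, the induction hypothesis allows us to write $K_{\beta+1}=K_\beta\oplus N_\beta$ for all $\beta<\gamma$, and then $K_\gamma=\bigoplus_{\beta<\gamma}N_\beta$. Each finite subsum is a direct summand of some $K_\beta$ with $\beta<\gamma$, hence of $N$. Thus $K_\gamma$ is a local direct summand of $N$, and so a direct summand.
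\end{proof}

\end{document}
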